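\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\sg}{\sigma}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{\bf A sharp criterion for chaos at the energy level of a
saddle-saddle equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Berti and Bolle proved that two homoclinics to a saddle-saddle equilibrium,
with exponents $\pm\lambda_1,\pm\lambda_2$, generate chaos at the energy of the
equilibrium if their angles with the fast direction satisfy a sign condition
and three further inequalities. For smooth systems and small angles we replace
these hypotheses by a condition which is necessary and sufficient, away from
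borderline cases, and we list all the nearby zero energy orbits. When
$\lambda_1\ge2\lambda_2$ one restriction on the angles remains, and it cannot be
omitted. For every $\lambda_1>\lambda_2$ we show that the sign condition does
not imply chaos, however small the angles are. We also prove that a single
homoclinic close to the fast direction can generate chaos if and only if
$\lambda_1\ge 2\lambda_2$. Finally, for $\lambda_1\neq2\lambda_2$, generic
perturbations of two uncoupled oscillators are chaotic at this energy with no
sign condition at all.\footnote{msc: 34C37, 37J46, 37B40.}

\section{Introduction}

This paper is about the zero energy level of the system
\begin{equation}\label{main}
-\ddot q+\psi(q){\cal J}\dot q+Aq=\nabla W(q),\qquad q\in\R^2,
\end{equation}
where ${\cal J}$ is the rotation by $\pi/2$ and
$A={\rm diag}(\lambda_1^2,\lambda_2^2)$. The energy is
${\cal E}=\frac12|\dot q|^2-\frac12Aq\cdot q+W(q)$. Our standing assumptions are
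\begin{itemize}
\item $(W1)$ $W$ and $\psi$ are $C^\infty$, $W(q)=O(|q|^3)$ and $\psi(0)=0$;
\item $(S1)$ $\lambda_1>\lambda_2>0$.
\end{itemize}
We rescale time so that $\lambda_2=1$, and write
$$\nu=\lambda_1>1,\qquad p=1/(\nu-1).$$
The matrix $A$ is fixed. Systems $S=(W,\psi)$ are given the topology of
$C^\infty$ convergence on compact sets. We denote by $h^0_{top}$ the supremum of
the topological entropies of the compact invariant subsets of $\{{\cal E}=0\}$.

\smallskip
At a saddle-focus one transverse homoclinic gives $h^0_{top}>0$ (Devaney
\cite{D}; see Buffoni and S\'er\'e \cite{BS} for degenerate homoclinics). Real
exponents behave differently. Turaev and Shil'nikov \cite{TS,T2} showed that
finitely many transverse homoclinics tangent to the slow direction may produce
horseshoes on the neighbouring levels, but have no other zero energy orbit near
them. The chaotic orbits of Bolotin and Rabinowitz \cite{BR} also have nonzero
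energy.

Chaos on the zero level was obtained by Holmes \cite{H} and, under explicit
conditions, by Berti and Bolle \cite{BB}. Theorem 1 of \cite{BB} starts from
two nondegenerate homoclinics, which leave and enter a small disc at angles
$\omega_u,\omega_s$ with the fast axis. It gives a multibump homoclinic for
every finite word in two letters, under four hypotheses. The main content of
$(H1)$ is that $\tan\omega_u\tan\omega_s<0$ for the four pairs of angles.
$(H2)$ asks these products to be small, $(H3)$ limits the ratios between the
angles, and $(H4)$ asks the angles to be large compared with the nonlinear
terms.

Turaev \cite{T1} later studied the orbit-flip, in which a homoclinic passes
through the fast direction, and found infinitely many multibump homoclinics.
Homoclinics held in invariant planes by a symmetry have been studied by
Shil'nikov and Turaev \cite{ST}, by Bakrani, Lamb and Turaev \cite{BLT} and by
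Bakrani \cite{B1,B2}. There the multibump solutions come from an additional
``super-homoclinic'' orbit. The threshold $\nu=2$, and sign conditions of the
kind used in our theorem \ref{th:one}, already appear in \cite{BLT}, where they
decide whether the loop has invariant manifolds of its own.

\smallskip
One would like the theorem of \cite{BB} to hold under $(H1)$ and the smallness
of the angles alone. We show that this is false for every $\nu$, and we find the
condition which is true instead: $(H1)$ has to be imposed on certain corrected
angles.

Some notation is needed. Near the equilibrium there are canonical coordinates
$(x,y)\in\R^2\times\R^2$ (lemma \ref{l:nf}) in which $\dot x=\partial_yH$,
$\dot y=-\partial_xH$ and
\begin{equation}\label{nf}
H=-{\cal E}=\nu x_1y_1+x_2y_2+R(x,y).
\end{equation}
Here $R$ is a polynomial whose monomials $x^\alpha y^\beta$ have degree at least
$3$ and are resonant: $\nu\alpha_1+\alpha_2=\nu\beta_1+\beta_2$. We fix a small
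$r>0$ and replace $(x,y,H)$ by $(x/r,y/r,H/r^2)$. If $\nu$ is an integer,
$k_1$ and $k_2$ denote the coefficients of $x_1y_2^\nu$ and $y_1x_2^\nu$ in $R$.
Otherwise $k_1=k_2=0$. We work near a system $S_0$ such that
\begin{itemize}
\item $(S2)$ $S_0$ has nondegenerate (that is, transverse in the zero level)
homoclinics $\Gamma_j$, $1\le j\le N$. Inside the chart, $\Gamma_j$ leaves
through $\{x_1=\sg_j\}$ and returns through $\{y_1=\tau_j\}$, transversally,
where $\sg_j,\tau_j=\pm1$.
\end{itemize}
For small $r$ the last requirement only excludes homoclinics which run along
the $x_2$ or the $y_2$ axis. In the zero level we use the coordinates
$(X,u)=\sg_j(x_2,y_2)$ on the first section and $(v,Y)=\tau_j(x_2,y_2)$ on the
second. The local unstable and stable manifolds are $\{u=0\}$ and $\{v=0\}$. The
Poincar\'e map $(X,u)\mapsto(v,Y)$ along $\Gamma_j$ preserves area, and
nondegeneracy means $\partial v/\partial X\ne0$. For $S$ near $S_0$ it can
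therefore be written as
\begin{equation}\label{cross}
\begin{aligned}
X&=f_j(u,v)=a_j+\kappa_ju+\gamma_jv+O(u^2+v^2),\\
Y&=g_j(u,v)=b_j+\gamma_ju+\kappa'_jv+O(u^2+v^2),
\end{aligned}
\qquad\gamma_j\neq0 .
\end{equation}
The \emph{slopes} $a_j,b_j$ of the homoclinics of $S$ play the role of
$\tan\omega_u,\tan\omega_s$. The smallness of their products is expressed by
\begin{itemize}
\item $(S3)$ at $S_0$ one has $a_jb_i=0$ for all $i,j$.
\end{itemize}

Let $N=2$. Put $s_{ij}=\tau_i\sg_j$, $\rho=\max_{i,j}|a_jb_i|$ and
$\zeta(w)=(\max\{-w,0\}/\nu)^p$. The \emph{corrected slopes} are $a_j^0=a_j$,
$b_j^0=b_j$ and, for $i\ne j$ and $l\ge1$,
\begin{equation}\label{corr}
\begin{aligned}
a_j^1&=a_j+\gamma_js_{ji}\,a_i\,\zeta(a_ib_j),&\quad
a_j^{l+1}&=a_j+\gamma_js_{jj}\,a_j^l\,\zeta(a_j^lb_j),\\
b_j^1&=b_j+\gamma_js_{ij}\,b_i\,\zeta(a_jb_i),&
b_j^{l+1}&=b_j+\gamma_js_{jj}\,b_j^l\,\zeta(a_jb_j^l).
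\end{aligned}
\end{equation}
Upper indices on $a_j,b_j$ always have this meaning. We shall use the conditions
\begin{itemize}
\item $(K1)$ $\rho>0$, $\ |a_j|,|b_j|\ge\rho^{1/\delta}$, and
$|a_j^l|\ge\delta|a_j|$, $|b_j^l|\ge\delta|b_j|$ for all $j,l$;
\item $(K2)$ $\ (|a_j|^2+|b_i|^2)\big(|a_jb_i|^{p-1}
+(|k_1|+|k_2|)|\log\rho|\big)\le\theta$ for all $i,j$.
\end{itemize}
As $\delta$ will be arbitrary, $(K1)$ only says that no slope is negligible to
all orders and that no sum in (\ref{corr}) cancels to leading order. If $\nu<2$,
$(K2)$ holds automatically near $S_0$.

A \emph{word} is a sequence $j_n\in\{1,2\}$ indexed by a finite or infinite
interval of $\Z$, up to translation. Let $l^\pm(n)$ be the least $l\ge1$ such
that $j_{n\pm l}$ is defined and differs from $j_n$, and $l^\pm(n)=0$ if there is
none. The word is \emph{admissible} if, for any two consecutive indices,
$$\pi_n:=a_{j_{n+1}}^{l^+(n+1)}\,b_{j_n}^{l^-(n)}<0.$$
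Given a compact neighbourhood ${\cal V}$ of $\{0\}\cup\bigcup_j\Gamma_j$ in phase
space, let ${\cal K}$ be the union of the zero energy orbits of $S$ contained in
${\cal V}$. For small ${\cal V}$ each nonzero orbit of ${\cal K}$ has a word,
which lists the homoclinics that it follows.

\begin{theorem}\label{th:main}
Assume $(W1)$ and $(S1\text{-}3)$ with $N=2$. For every small ${\cal V}$ and every
$\delta\in(0,1)$ there are $\theta>0$ and a neighbourhood of $S_0$ in which every
system satisfying $(K1\text{-}2)$ has the following properties.
\begin{itemize}
\item[(a)] A word belongs to an orbit of ${\cal K}$ if and only if it is
admissible, and this orbit is unique. It is homoclinic when the word is finite.
The time between the bumps $n$ and $n+1$ is $p\log(1/|\pi_n|)+O(1)$.
\item[(b)] All the words occur if and only if $a_j^lb_i^{l'}<0$ for all $i,j$
and all $l,l'\in\{0,1,2\}$.
\item[(c)] ${\cal K}$ has positive topological entropy if and only if
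$$a_j^1\,b_i^1<0\qquad\text{for all }i,j .$$
If this fails, the recurrent orbits of ${\cal K}$ are the equilibrium and at
most three periodic orbits.
\end{itemize}
\end{theorem}

\begin{remark}
{\bf (i)} If the system is linear near $0$, the slopes are $\tan\omega_u$ and
$\tan\omega_s$ up to bounded positive factors, and $(H3)$ has the form
$\rho^p\max_j\{|a_j|,|b_j|\}\le c\min_j\{|a_j|,|b_j|\}$. For small $c$ this implies
$(K1\text{-}2)$ and prevents the corrections from changing any sign, so that (b)
gives back the multibump solutions of \cite{BB}. No lower bound on the angles
like $(H4)$ is needed.

{\bf (ii)} Theorem \ref{th:main} is asymptotic. Unlike \cite{BB} we use smooth
coefficients, we keep $\nu$ fixed and we do not compute the size of the
neighbourhoods. For $\nu\ge2$ we do not classify the systems which violate
$(K2)$. We also do not know whether $(H1)$ implies $h^0_{top}>0$ when the whole
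zero level is compact.
\end{remark}

The other results are the following. \emph{Corollary \ref{co:no}} gives, for
every $\nu$, systems with $h^0_{top}=0$ which satisfy all the hypotheses of
\cite{BB} except $(H3)$. \emph{Theorem \ref{th:one}} shows that the second
homoclinic, regarded as necessary in \cite{BB}, can be dispensed with when
$\nu\ge2$. In particular $(K2)$ cannot be omitted. \emph{Theorem \ref{th:pert}}
removes the sign condition for perturbations of two uncoupled oscillators.

\smallskip
The proofs are not variational. We use the boundary value problem and the cross
form (\ref{cross}) of Shil'nikov (see \cite{SSTC}), as is usual in homoclinic
bifurcation theory. An orbit which arrives with slope $Y$ and leaves with slope
$X$ can have zero energy, to leading order, only if $XY<0$. It then spends a time
$-\log\zeta(XY)$ near the origin and displaces the two adjacent bumps. Formulas
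(\ref{corr}) record these displacements. The main point is that on each
homoclinic at most one of the two slopes is affected, so that the influence of
the past and that of the future decouple. As in \cite{BB}, the passage times are
found by a topological argument.

Section \ref{s:red} contains the reduction and the proof of theorem
\ref{th:main}. Corollary \ref{co:no} and theorem \ref{th:one} are proved in
section \ref{s:ex}, and theorem \ref{th:pert} in section \ref{s:deg}. Section
\ref{s:dyn} gives the entropy bounds. The two local lemmas are proved in the
appendix.

\section{Finite dimensional reduction}\label{s:red}

Constants $c,C$ are uniform for $S$ near $S_0$ and do not depend on the word. We
write $\alpha\sim\beta$ for $\alpha=\beta(1+o(1))$, and $\alpha\asymp\beta$ for
$c|\beta|\le|\alpha|\le C|\beta|$.

\subsection{Boundary value problems}

The first lemma is the symplectic Sternberg theorem \cite{BLW}, with the
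dependence on the system that we need.

\begin{lemma}\label{l:nf}
For $S$ near $S_0$ there is a canonical $C^4$ chart, onto a fixed product of two
small discs, in which (\ref{nf}) holds with $R$ of bounded degree. Its linear part
is $x_j,y_j=(\lambda_jq_j\pm\dot q_j)/\sqrt{2\lambda_j}$. The chart and $R$ depend
continuously on $S$, and only on its restriction to an arbitrarily small ball. In
a smooth family they are jointly $C^4$ in the parameters. If $S_0$ is a product of
two oscillators, its chart can be taken to be a product.
\end{lemma}

Let $\sg,\tau=\pm1$ and $s=\sg\tau$. Let $X,Y$ range in compact intervals such that
the backward orbit of $(x,y)=(\sg(1,X),0)$ and the forward orbit of $(0,\tau(1,Y))$
stay in the chart. We always write $z=e^{-d}$. The symbol $O_*$ stands for a
function of $(X,Y,d)$ which is $O(zd^C)$ together with its first derivatives.

\begin{lemma}\label{l:bvp}
There is $z_0>0$ such that for $z\le z_0$ exactly one solution on $[0,d]$ stays in
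the chart and satisfies $y(0)=\tau(1,Y)$, $x(d)=\sg(1,X)$. The quantities
$E=sH/z$, $u=\sg y_2(d)$ and $v=\tau x_2(0)$ are given by
\begin{equation}\label{E}
E=XY(1+O_*)+z^{\nu-1}\Big[\nu+O_*+(1-\nu d)\big(k_1\tau(\tau Y)^\nu
+k_2\sg(\sg X)^\nu\big)\Big],
\end{equation}
\begin{equation}\label{uv}
\begin{aligned}
u&=sz\Big[Y(1+O_*)+z^{\nu-1}\big(O_*-\nu k_2d\,(\sg X)^{\nu-1}\big)\Big],\\
v&=sz\Big[X(1+O_*)+z^{\nu-1}\big(O_*-\nu k_1d\,(\tau Y)^{\nu-1}\big)\Big].
\end{aligned}
\end{equation}
The terms containing $k_1,k_2$ are absent unless $\nu$ is an integer.
\end{lemma}

\subsection{The reduced system}

Fix a word. The passage number $n$ joins the bumps $n$ and $n+1$ and lasts
$d_n=-\log z_n$. Consider the equations
\begin{equation}\label{red}
\begin{gathered}
X_n=f_{j_n}(u_n,v_n),\qquad Y_n=g_{j_n}(u_n,v_n),\\
(u_{n+1},v_n,E_n)=(u,v,E)(X_{n+1},Y_n,d_n),
\end{gathered}
\end{equation}
where lemma \ref{l:bvp} is applied with $\tau=\tau_{j_n}$, $\sg=\sg_{j_{n+1}}$. We set
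$u_n=0$ at a first bump and $v_n=0$ at a last bump. By (\ref{uv}), $u,v$ and their
derivatives in $X,Y$ are $O(z)$. Hence, if $z_0$ is small and $z_n\in(0,z_0]$ are
given, (\ref{red}) is a contraction for the sup norm on the sequences $(X_n,Y_n)$
close to the slopes of $S_0$. It has a unique solution there, continuous in
$(z_n)$.

If ${\cal V}$ is small, every nonzero orbit of ${\cal K}$ gives a solution with
$z_n\le z_0$ and $E_n=0$ for all $n$. Conversely, if all the $E_n$ vanish, the
passages end at the points of the sections with the prescribed coordinates, so
bumps and passages form one zero energy orbit. It lies in ${\cal V}$ if
$\sup z_n$ is small and $S$ is close to $S_0$.

\subsection{Corrected slopes and proof of theorem \ref{th:main}}

It is enough to argue along a sequence of systems $S\to S_0$ which satisfy
$(K1\text{-}2)$ with $\delta$ fixed and $\theta\to0$. All the $o(\cdot)$ are uniform in
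the word and in $n$, and constants may depend on $\delta$. Put
$$a=\max_j|a_j|,\quad b=\max_j|b_j|,\quad m=a+b,\quad
\mu=\min_j\{|a_j|,|b_j|\},\quad z_-=\mu^{4+3p}.$$
Then $\rho=ab\to0$ and $\mu\to0$. If $\nu\ge2$, $(K2)$ gives $m\to0$. A solution of
(\ref{red}) is called \emph{weak} if for each $n$ either $E_n=0$, or $z_n=z_-$ and
$E_n\ge0$. Orbits of ${\cal K}$ give weak solutions.

\begin{lemma}\label{l:weak}
Every word has a weak solution. Every weak solution satisfies $z_n=o(1)$ and,
with $s=s_{j_nj_{n+1}}$ and $\zeta_n=\zeta(X_{n+1}Y_n)=o(1)$,
\begin{equation}\label{uvz}
u_{n+1}=sY_n\zeta_n(1+o(1))+o(\mu),\qquad v_n=sX_{n+1}\zeta_n(1+o(1))+o(\mu).
\end{equation}
Moreover $|X_n|,|Y_n|\le Cm$, and $z_n\sim\zeta_n$ whenever $z_n>z_-$.
\end{lemma}

\begin{proof}
Take any solution of (\ref{red}) and let $\bar z=\sup z_n$. By (\ref{uv}),
\begin{equation}\label{crude}
|u|+|v|\le Cz(|X|+|Y|+z^{\nu-1}).
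\end{equation}
With (\ref{cross}) this gives
$$|X_n|+|Y_n|\le C(m+\bar z^\nu),\qquad
|X_{n+1}Y_n|\le\rho+C\bar z(m+\bar z^{\nu-1})^2.$$
The last bound is at most $o(1)+C\bar z$ if $\nu<2$, and at most
$o(1)+C\bar z^{2\nu-1}$ if $\nu\ge2$. Since $z_0$ is small, (\ref{E}) shows that
\begin{equation}\label{pos}
\text{if $\bar z$ stays away from $0$ and $z_n\ge\bar z/2$, then eventually $E_n>0$.}
\end{equation}
Hence $\bar z=o(1)$ for weak solutions.

For a finite word, compose $(z_n)\mapsto(z_n-E_n)$ with the projection onto the
cube $\prod_n[z_-,z_0]$. Brouwer's theorem gives a fixed point. There $z_n=z_0$
would imply $E_n\le0$, against (\ref{pos}), so it is a weak solution. Infinite
words are reached by a diagonal limit.

If $E_n=0$ then $z_n^{\nu-1}\le C(|X_{n+1}|+|Y_n|)$ by (\ref{E}). If $z_n=z_-$ then
$u_{n+1},v_n=O(\mu^4)$. So (\ref{crude}) gives $|X_n|,|Y_n|\le Cm$.

Suppose $z_n>z_-$. Then $d_n\le C|\log\rho|$ by $(K1)$, so
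$(|k_1|+|k_2|)d_nm^2=o(1)$ by $(K2)$. Now $E_n=0$ reads
$\nu z_n^{\nu-1}\sim-X_{n+1}Y_n$, that is $z_n\sim\zeta_n$, and (\ref{uv}) gives
(\ref{uvz}). Suppose $z_n\le z_-$. Then $E_n\ge0$ gives $\zeta_n\le Cd_n^pz_n$, and
all the terms of (\ref{uvz}) are $o(\mu)$.
\end{proof}

\begin{lemma}\label{l:slopes}
Every weak solution satisfies $X_n\sim a_{j_n}^{l^+(n)}$ and
$Y_n\sim b_{j_n}^{l^-(n)}$.
\end{lemma}

\begin{proof}
Write $j=j_n$ and let $i$ be the other letter. We first show that
\begin{equation}\label{dec}
u_n=o(|a_j|+|X_n|),\qquad v_n=o(|b_j|+|Y_n|).
\end{equation}
If $p>1$ this follows from (\ref{uvz}), because $\zeta_n=o(X_{n+1}Y_n)$. Let $p\le1$
and, by symmetry, $a\le b$. By $(K2)$, $b^{1+p}=o(|a_j|^{1-p})$, so
$$|u_n|\le Cb^{1+p}|X_n|^p+o(\mu)=o(|a_j|+|X_n|).$$
Since $v_n=o(|X_{n+1}|+\mu)$, (\ref{cross}) now gives $\sup|X_n|\le2a$. The same
computation, with $a^{1+p}=o(|b_j|^{1-p})$, then gives the estimate of $v_n$.

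For every $p$, (\ref{uvz}) and (\ref{dec}) imply $\sup|X_n|\le2a$, $\sup|Y_n|\le2b$
and
\begin{equation}\label{Y}
Y_n=b_j+\gamma_ju_n+o(|b_j|+|u_n|),
\end{equation}
\begin{equation}\label{usmall}
u_n=o(|a_j|+|b_j|),\qquad |u_n|\le C\rho^p|Y_{n-1}|+o(\mu).
\end{equation}
The symmetric relations hold for $X_n$ and $v_n$.

Call $b_j$ \emph{rigid} if $|b_j|\ge\min\{|a_j|,|b_i|\}$, and $a_j$ \emph{rigid} if
$|a_j|\ge\min\{|b_j|,|a_i|\}$. If $b_j$ is rigid, (\ref{usmall}) gives $u_n=o(b_j)$,
so $Y_n\sim b_j$. Moreover $b_i\zeta(a_jb_i)$ is $o(b_i)$, and it is $o(a_j)$ by
$(K2)$. Hence $b_j^1\sim b_j$, and then $b_j^l\sim b_j$ uniformly in $l$. The same
argument applies to a rigid $a_j$.

If $b_j$ is not rigid, then $a_j$ and $b_i$ are. So $X\sim a_j$ at all the bumps $j$
and $Y\sim b_i$ at all the bumps $i$. Let $l=l^-(n)\ge1$. By induction on $l$,
(\ref{uvz}) and (\ref{corr}) give
$$\gamma_ju_n=(b_j^l-b_j)(1+o(1))+o(\mu),$$
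and (\ref{Y}) with $(K1)$ gives $Y_n\sim b_j^l$. This is uniform for $l\le L$, for any
fixed $L$. On the other hand $|Y_n|\le2|b_j|+C\rho^p|Y_{n-1}|$ along a run of the
letter $j$, and $|b_j|\ge\rho^{1/\delta}$. Choose $L>2+1/(p\delta)$. If $l>L$ or $l=0$,
then either $n$ is the first index or $|Y_{n-1}|\le C|b_j|$. Thus $u_n=o(b_j)$ and
$Y_n\sim b_j$. For the same reason $b_j^l\sim b_j$ for these $l$. A non-rigid $a_j$ is
treated symmetrically.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:main}]
(a) By lemma \ref{l:slopes} and $(K1)$, a weak solution has $X_{n+1}Y_n\sim\pi_n$ and
$|\pi_n|\ge\delta^2\mu^2$. If $z_n\le z_-$ then $d_nz_n^{\nu-1}=o(\mu^2)$, so
$E_n\sim\pi_n$. Consequently an orbit has $z_n>z_-$ for all $n$. Then
$z_n\sim\zeta(\pi_n)$, which gives $\pi_n<0$ and the passage time. Conversely, a weak
solution of an admissible word cannot have $z_n=z_-$ and $E_n\ge0$, so it is an
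orbit.

Consider two orbits with the same word. Let $\Delta$ be the supremum of the relative
differences between their $X_n$ and between their $Y_n$. When $X,Y$ are within a
factor $2$ of $X_{n+1},Y_n$ and $z\asymp\zeta(\pi_n)$, (\ref{E}) gives
$$\partial_dE\sim-\nu(\nu-1)z^{\nu-1},\qquad
|X\partial_XE|+|Y\partial_YE|\le Cz^{\nu-1}.$$
So $E=0$ defines $d$ as a function of $X,Y$. After this substitution (\ref{uv}) gives
$|X\partial_Xu|+|Y\partial_Yu|\le C|u|$, and the same for $v$. Now $v_n=o(Y_n)$ by
(\ref{dec}). The relative difference of the $Y_n$ is therefore at most $o(\Delta)$
plus $C|u_n/Y_n|$ times those of $X_n$ and $Y_{n-1}$.

We have seen that $u_n=o(Y_n)$, except when $b_{j_n}$ is not rigid and
$1\le l^-(n)\le L$. Apart from this case the relative difference is $o(\Delta)$, and
symmetrically for $X_n$. In the exceptional case $u_n=O(Y_n)$ and $a_{j_n}$ is rigid,
so induction on $l^-(n)$ gives $o(\Delta)$ again. Thus $\Delta=o(\Delta)$, and the
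orbits coincide.

\smallskip
(b) The condition is necessary: look at the words of length two, at the last
junction of the words $i\,j^l\,j'$ and at the first junction of $j'\,j^l\,i$, where
$i\ne j$. For the converse we show that if $b_j,b_j^1,b_j^2$ have the same sign, then
so have all the $b_j^l$; the $a_j^l$ behave in the same way. This is clear if
$\gamma_js_{jj}>0$. If $\gamma_js_{jj}<0$ then $|b_j^2|\le|b_j|$, hence $b_j^l\sim b_j$
for $l\ge3$.

\smallskip
(c) At most one $a_j$ and at most one $b_j$ are not rigid, and they cannot have the
same index. So we can number the homoclinics in such a way that $a_1$ and $b_2$ are
rigid. The word of a nonzero orbit which is recurrent in both time directions is
either constant or a bi-infinite concatenation of blocks $1^k2^l$ with $k,l\ge1$.

If $a_1b_2>0$, the condition of (c) fails and the junction $21$ never occurs, so
only the constant words remain. Otherwise we may suppose $a_1<0<b_2$, the other
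case differing only by signs. Every junction $21$ is then admissible. A
concatenation is admissible if and only if each of its blocks satisfies
$$b_1^1,\dots,b_1^{k-1}>0,\qquad a_2^1,\dots,a_2^{l-1}<0,\qquad b_1^ka_2^l<0 .$$
Let $k_*\le\infty$ be the first $k\ge1$ with $b_1^k<0$, and $l_*\le\infty$ the first
$l\ge1$ with $a_2^l>0$. The allowed blocks are those with $k<k_*$ and $l<l_*$,
together with $(k,l)=(k_*,l_*)$ if both are finite.

The condition of (c) says that $k_*,l_*\ge2$. If it holds, $12$ and one of $112$,
$122$, $1122$ are allowed. Any finite concatenation of these two blocks, preceded by
$2$ and followed by $1$, is admissible, and the entropy is positive by section
\ref{s:dyn}. If it fails, at most one block is allowed.

So whenever the condition fails there are at most three recurrent words, all
periodic. By (a) their orbits are periodic, and the entropy vanishes by the
variational principle.
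\end{proof}

\section{Examples}\label{s:ex}

We start from systems with $\psi=0$ and $W$ even in $q_2$, which have one or two
nondegenerate homoclinics $(\phi(t),0)$. We take $\phi$ even. The slopes of these
homoclinics vanish, and $\sg=\tau=\sgn\phi$. Let $h_\pm$ be the solutions of
$\ddot h=(1-\partial_2^2W(\phi,0))h$ with $h_\pm\sim e^{\mp t}$ as $t\to\pm\infty$.
They are independent by nondegeneracy.

\begin{lemma}\label{l:mel}
Add a potential $\ep V$ and a magnetic term $\ep\psi$ satisfying $(W1)$, and put
$F=\partial_2V(\phi,0)-\psi(\phi,0)\dot\phi$. At $\ep=0$ the slopes $a,b$ of the
homoclinic satisfy
$$\partial_\ep a=c_1\sg\int_\R h_+F,\qquad\partial_\ep b=c_2\sg\int_\R h_-F,$$
where $c_1,c_2\neq0$, and $c_1,c_2>0$ if $h_\pm=e^{\mp t}$. All the slopes can be given
arbitrary small values by a small perturbation supported in a fixed compact subset
of $\R^2\setminus\{0\}$.
\end{lemma}

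\begin{proof}
On the local unstable manifold $\dot x_2=x_2$ and $q_2=rx_2/\sqrt2+O(|x|^2)$. Hence
$\partial_\ep a$ is a positive multiple of $\sg\lim_{t\to-\infty}e^{-t}h(t)$, where
$h=\partial_\ep q_2$ is the bounded solution of
$-\ddot h+(1-\partial_2^2W(\phi,0))h=F$. Variation of constants gives the first
formula, and the second is similar.

Since $\dot\phi\neq0$ for $t\ne0$, any $F\in C_c^\infty(\R\setminus\{0\})$ can be
obtained: $V$ gives its even part and $\psi$ its odd part. Two homoclinics lie on
opposite half axes and can be perturbed independently. The inverse function theorem
concludes the proof.
\end{proof}

\subsection{The sign condition is not sufficient}

\begin{corollary}\label{co:no}
For every $\nu>1$ there are systems with two nondegenerate homoclinics and
arbitrarily small angles which satisfy $(H1)$, $(H2)$ and $(H4)$ of \cite{BB} and
have $h^0_{top}=0$.
\end{corollary}

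\begin{proof}
Let $S_0$ have $\psi=0$ and $W=W_1(q_1)$, where $W_1\ge0$ is even and vanishes near
$0$. Let $W_1(q_1)/q_1^2$ tend to $+\infty$ as $q_1\to+\infty$, with a positive
derivative at each $q_1>0$ where it is not zero. The bounded zero energy orbits are
$0$ and two nondegenerate homoclinics $(\pm\phi,0)$. Here
$\gamma_1=\gamma_2=\gamma>0$ and $s_{12}=s_{21}=-1$. Fix $\beta>0$, $\beta\ne1$, and use
lemma \ref{l:mel} to get
$$a_1=a_2=-\ep,\qquad b_2=\ep,\qquad b_1=\beta\gamma\ep\,\zeta(-\ep^2),\qquad\ep\to0^+.$$
Then $b_1^1\sim(1-1/\beta)b_1$, and all the other corrected slopes are equivalent to
the uncorrected ones. So $(K1)$ holds, and the left hand side of $(K2)$ tends to $0$.
By theorem \ref{th:main}, ${\cal K}$ has positive entropy if $\beta>1$ and zero entropy
if $\beta<1$.

In both cases $(H1)$ holds. The system is linear near $0$, so $(H4)$ is void and the
left hand side of $(H2)$ tends to $0$, while its right hand side is bounded below.

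It remains to see that ${\cal K}$ contains all the bounded zero energy orbits. For
large $|q_2|$ we have $\ddot q_2=q_2$, which bounds $q_2$ on such an orbit. Then
${\cal E}=0$ bounds $q_1$ and $\dot q$, uniformly in $\ep$. Any limit of these orbits as
$\ep\to0$ is a bounded zero energy orbit of $S_0$, so they lie in ${\cal V}$ for small
$\ep$.
\end{proof}

\subsection{A single homoclinic}

Here $N=1$. We drop the index $j$ and put $s=\sg\tau$.

\begin{theorem}\label{th:one}
Assume $(W1)$, $(S1\text{-}2)$ with $N=1$, and $a=b=0$ at $S_0$. Let ${\cal V}$ be small,
$0<\delta<1/2$, and let $S$ be close enough to $S_0$.
\begin{itemize}
\item[(a)] If $\nu<2$, then ${\cal K}$ has zero entropy.
\item[(b)] Let $\nu>2$ and $s\kappa<0$ at $S_0$. Suppose that $b\ne0$ and
$$ab=\beta\,\nu(\nu-2)z_*^{\nu-1},\qquad
z_*=\Big(\frac{|\kappa|b^2}{\nu(\nu-1)}\Big)^{1/(\nu-2)},\qquad
\delta\le\beta\le1-\delta .$$
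Then ${\cal K}$ has positive entropy.
\item[(c)] Let $\nu=2$ and $\tau k_1>0$ at $S_0$. Suppose that $b\neq0$ and
$$ab=e^{-\beta d_*},\qquad d_*=1/(\tau k_1b^2),\qquad 1+\delta\le\beta\le2-\delta .$$
Then ${\cal K}$ has positive entropy.
\end{itemize}
In cases (b) and (c), ${\cal K}$ contains at least $2^{k-1}$ homoclinics with $k$ bumps,
for every $k$.
\end{theorem}

\begin{proof}
(a) For orbits of ${\cal K}$, (\ref{pos}) gives $z_n=o(1)$. Since $k_1=k_2=0$,
(\ref{uvz}) holds without the terms $o(\mu)$. As $p>1$, both $u_{n+1}$ and $v_n$ are
$o(\min\{|X_{n+1}|,|Y_n|\})$. Hence $X_n\sim a$ and $Y_n\sim b$. If $ab\ge0$ there is no
passage. Otherwise the uniqueness argument of theorem \ref{th:main}(a) applies, so
the only bi-infinite word has at most one orbit, which is periodic.

\smallskip
(b) Let $z_n=w_nz_*$ with $w_n\in[1/M,M]$. We have $a\asymp bz_*$ and
$z_*^{\nu-1}\asymp b^2z_*$. From (\ref{cross}) and (\ref{uv}) we get successively
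$Y_n\sim b$, $u_{n+1}\sim sbz_n$, $X_n=O(bz_*)$ and $v_n=o(bz_*)$. So
$X_{n+1}=a-|\kappa|bz_n+o(bz_*)$. Since $d_n|b|^\nu=o(1)$, (\ref{E}) becomes
$$E_n=\nu z_*^{\nu-1}\big[\beta(\nu-2)-(\nu-1)w_n+w_n^{\nu-1}+o(1)\big].$$
For $M$ large, $E_n$ has the signs $+,-,+$ at $w_n=1/M,\,1,\,M$, whatever the other
variables are. Choose for each passage one of the intervals $[1/M,1]$ and $[1,M]$. The
Poincar\'e--Miranda theorem gives a zero of $(E_n)$ in the interior of their product.

\smallskip
(c) Let $d_n\in[(1-\delta/4)d_*,2d_*]$ and $\bar z=e^{-(1-\delta/4)d_*}$. Then $Y_n\sim b$,
$u_{n+1}=O(bz_n)$, $X_n=O(\bar z)$ and $v_n=O(\bar z^2d_*)=o(a)$. So
$X_{n+1}=a(1+o(1))+O(bz_n)$ and
$$E_n=e^{-\beta d_*}(1+o(1))+2e^{-d_n}\big(1-d_n/d_*+o(1)\big).$$
The signs at $d_n/d_*=1-\delta/4,\ 1+\delta/2,\ 2$ are $+,-,+$, and we conclude as in (b).
In both cases the entropy is positive by section \ref{s:dyn}.
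\end{proof}

These hypotheses can be met for every $\nu\ge2$. Take $\psi=0$ and
$$W(q)=q_1^3-\tfrac12(q_1+q_1^2)\,q_2^2 .$$
Since $\ddot q_2=(1+q_1+q_1^2)q_2$, bounded solutions have $q_2=0$. There is exactly one
homoclinic $(\phi,0)$. It is nondegenerate, $\phi>0$ and $\sg=\tau=1$.

If $\nu=2$, the term $\frac12q_1q_2^2$ of $-{\cal E}$ gives $k_1>0$.

If $\nu>2$, put $U=\phi+\phi^2$ and $h=h_+$, so that $\ddot h=(1+U)h$ and $h>0$. As
$t\to-\infty$,
$$(h+\dot h)e^{-t}\to-\int_\R Uhe^{-t}<0,\qquad(h-\dot h)e^t\to2+\int_\R Uhe^t>0 .$$
In the chart, the components $\delta x_2,\delta y_2$ of the variation $(0,h)$ are
$(h\pm\dot h)/(r\sqrt2)+O(e^{(\nu-1)t})$. They are also exact multiples of $e^{\pm t}$,
because for $\nu\ne2$ no resonant monomial affects their equations along the $x_1$
axis. Hence $\delta x_2<0<\delta y_2$. This variation is tangent to the stable manifold,
so $\kappa=\delta x_2/\delta y_2<0$.

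In both cases lemma \ref{l:mel} provides the required values of $a$ and $b$. Note that
$ab>0$, which is the sign excluded by $(H1)$.

\section{Relaxing the sign condition}\label{s:deg}

We now take the potential $W_1(q_1)+W_2(q_2)+\ep V(q)$ and the magnetic term
$\ep\psi(q)$, with all the terms as in $(W1)$. We assume that the first oscillator has
a positive and a negative homoclinic $\phi_\pm$, and that the second has a positive and
a negative homoclinic $w_\pm$. They are taken even in $t$. For $\sg=\pm$ let
$$I_\sg^\pm=\int_\R e^{\pm t}\Big(\partial_2V(\phi_\sg,0)
-\psi(\phi_\sg,0)\dot\phi_\sg\Big)dt .$$

\begin{theorem}\label{th:pert}
Let $\nu\ne2$ and suppose that the four numbers $I_\sg^\pm$ are not zero. Then for every
small $\ep\ne0$ the system has infinitely many multibump homoclinics, and
$h^0_{top}\ge c/\log(1/|\ep|)$.
\end{theorem}

We may assume $\ep>0$. By lemma \ref{l:mel} the continuations $\Gamma_\sg$ of
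$(\phi_\sg,0)$ have slopes $a_\sg,b_\sg\asymp\ep$, with the signs of $\sg I_\sg^-$ and
$\sg I_\sg^+$. The sign condition $a_jb_i<0$, on which theorem 3 of \cite{BB} rests,
holds for $2$ of the $16$ possible patterns. It never holds when $\psi=0$, since then
$I_\sg^+=I_\sg^-$. Theorem \ref{th:pert} applies for instance to $\psi=0$,
$W=q_1^4+q_2^4+\ep q_1^2q_2$. Its proof uses, as additional bumps, homoclinics which are
degenerate at $\ep=0$.

\subsection{Degenerate homoclinics}

For $\sg,\chi=\pm$ the uncoupled system has the family $G(\sg,\chi)$ of homoclinics
$(\phi(t),w(t-\vartheta))$, $\vartheta\in\R$, where $\phi=\phi_\sg$ and $w=w_{\sg\chi}$. In the
product chart both their slopes have the sign $\chi$, and the first slope $X$ is
proportional to $e^{-\vartheta}$.

\begin{lemma}\label{l:win}
If $r$ is small, each family contains a compact arc $\{X\in J\}$ near which the
Poincar\'e map $(X,u)\mapsto(v,Y)=({\sf v},{\sf Y})(X,u)$ satisfies
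$${\sf v}(X,u)=\ep\,{\sf m}(X)+O(\ep^2+|u|),$$
where ${\sf m}$ has strictly opposite signs at the ends of $J$.
\end{lemma}

\begin{proof}
The energy ${\cal E}_2$ of the second oscillator satisfies
$\dot{\cal E}_2=\ep\dot q_2(\psi\dot q_1-\partial_2V)$. On the section, it vanishes on the
unperturbed stable manifold, with a nonzero differential where $Y\ne0$. By the
Poincar\'e--Melnikov formula, ${\sf m}$ is a nowhere vanishing continuous multiple of
${\cal L}'(\vartheta)$, where
$${\cal L}(\vartheta)=\int_\R\int_0^{w(t-\vartheta)}\Big(\partial_2V(\phi,y)-\partial_2V(0,y)
-\psi(\phi,y)\dot\phi\Big)\,dy\,dt .$$
The inner integral is $O(e^{-\nu|t|-|t-\vartheta|})$, so ${\cal L}(\pm\infty)=0$. By dominated
convergence $e^\vartheta{\cal L}(\vartheta)$ tends to a nonzero multiple of $I_\sg^+$ as
$\vartheta\to+\infty$. Hence ${\cal L}'$ takes both signs. We fix the arcs accordingly, and
then take $r$ so small that they meet the sections inside the chart.
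\end{proof}

We use words which begin and end with a bump of type $G$, with at least one bump
$\Gamma_\pm$ between any two of these. At a bump of type $G$ we regard $X_n\in J$ as a new
free variable, and replace the first line of (\ref{red}) by $Y_n={\sf Y}(X_n,u_n)$. The
contraction argument is unchanged. Besides $E_n=0$ we must now solve
\begin{equation}\label{G}
{\sf v}(X_n,u_n)-v_n=0 .
\end{equation}
If $u_n,v_n=o(\ep)$, the left hand side has opposite signs at the ends of $J$.

We shall always have $d_n=O(|\log\ep|)$ and $z_n^\nu=o(\ep)$. As $k_1,k_2=O(\ep)$, lemma
\ref{l:bvp} gives
\begin{equation}\label{simple}
\begin{gathered}
E=XY(1+o(1))+\nu z^{\nu-1}(1+o(1)),\\
u=szY(1+o(1))+o(\ep),\qquad v=szX(1+o(1))+o(\ep).
\end{gathered}
\end{equation}
At $\ep=0$ the local invariant manifolds of the second oscillator are preserved along
$\Gamma_\sg$. Hence $f_\sg(u,0)=g_\sg(0,v)=0$ at $\ep=0$, and $\gamma_\sg>0$. At a bump
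$\Gamma_\sg$ we therefore have
\begin{equation}\label{strong}
X_n=a_\sg+(\gamma_\sg+o(1))v_n+o(\ep),\qquad Y_n=b_\sg+(\gamma_\sg+o(1))u_n+o(\ep).
\end{equation}

\subsection{Proof of theorem \ref{th:pert}}

We describe three ways to link a bump $G(\sg',\chi')$, numbered $0$, to the next bump
$G(\sg'',\chi'')$. In each link the $z_n$ range in a box, $M$ is a large constant, and each
$E_n$ has opposite signs on its own pair of opposite faces, whatever the other variables
are. Moreover the link contributes only $o(\ep)$ to $u_n,v_n$ at its two ends. The
Poincar\'e--Miranda theorem then solves $E_n=0$ and (\ref{G}) for any finite chain of
links.

\smallskip
\emph{Link 1: $\nu<2$, one bump $\Gamma_\sg$, with $\chi'a_\sg<0$ and $\chi''b_\sg<0$.}
Take $z_0,z_1\in[\ep^p/M,M\ep^p]$. Since $p>1$, all the $u,v$ are $o(\ep)$. At both passages
$XY<0$ and $XY\asymp\ep$. So $E_n<0$ at the lower end of the range of $z_n$, and $E_n>0$ at
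the upper end.

\smallskip
\emph{Link 2: $\nu>2$, one bump $\Gamma_+$, with $\sg'\chi'b_+<0$ and $\sg''\chi''a_+<0$.}
Take $z_0,z_1\in[\ep/M,M\ep]$. By (\ref{simple}) and (\ref{strong}),
$$X_1=a_++\gamma_+\sg''X_2z_1+o(\ep),\qquad Y_1=b_++\gamma_+\sg'Y_0z_0+o(\ep).$$
Thus $v_0,u_2=o(\ep)$. As $z_n^{\nu-1}=o(\ep)$, we have $E_0=X_1Y_0+o(\ep)$ and
$E_1=X_2Y_1+o(\ep)$. So $E_0$ changes sign across the range of $z_1$, and $E_1$ across the
range of $z_0$.

\smallskip
\emph{Link 3: $\nu>2$, $a_+b_+<0$, a fixed number $k>2/p$ of bumps $\Gamma_+$, from
$G(+,\sgn b_+)$ to $G(+,\sgn a_+)$.}
Take $z_n\in[\ep^{3p},M\ep^p]$ for $0\le n\le k$. Here $s=1$ at each passage, so the terms in
(\ref{strong}) reinforce each other. By forward and backward induction,
$Y_n/b_+\ge1/2$ and $X_{n+1}/a_+\ge1/2$. Also $|Y_n|\le4|b_+|$ if $np>1$, and
$|X_{n+1}|\le4|a_+|$ if $(k-n)p>1$. One of these two cases occurs for each $n$, so
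$$c\ep^2\le-X_{n+1}Y_n\le C\ep$$
with $c,C$ independent of $M$. Hence $v_0,u_{k+1}=o(\ep)$, and $E_n$ changes sign across the
range of $z_n$.

\smallskip
It remains to find arbitrarily long chains which offer a choice between two
continuations at regular intervals.

Let $\nu<2$. If $a_\sg b_\sg>0$ for some $\sg$, link 1 leads from each of the two families
$G(\pm,-\sgn a_\sg)$ to both of them. Suppose that $a_\sg b_\sg<0$ for both $\sg$. If
$a_+a_->0$, theorem \ref{th:main}(b) applies to $\Gamma_\pm$. If $a_+a_-<0$, one of
$\Gamma_\pm$ links both families with $\chi=+$ to both families with $\chi=-$, and the other
links them back.

Let $\nu>2$. If $a_+b_+>0$, link 2 leads from each of the two families with
$\sg\chi=-\sgn a_+$ to both of them. If $a_+b_+<0$, link 2 leads from $G(+,\sgn a_+)$ to
$G(+,\sgn b_+)$, and link 3 leads back, with either of two fixed values of $k$.

In every case we get infinitely many homoclinics, and consecutive choices are separated
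by a time $O(|\log\ep|)$. The entropy bound follows from the next section. \qed

\section{Dynamical consequences}\label{s:dyn}

Each of the above constructions gives a homoclinic for every finite sequence of binary
choices. The choice is between two blocks in theorem \ref{th:main}, two ranges of the
passage time in theorem \ref{th:one}, and two bumps or two lengths in theorem
\ref{th:pert}. Consecutive choices are separated by a time at most $T$, where $T$ is
$C|\log\rho|$ in theorem \ref{th:main}, $C\log(1/|b|)$ and $Cb^{-2}$ in cases (b) and (c) of
theorem \ref{th:one}, and $C\log(1/|\ep|)$ in theorem \ref{th:pert}.

\begin{theorem}
In each of these cases the zero level contains a compact invariant set on which a return
map has the full shift on two symbols as a factor. The entropy of the flow on this set is
at least $(\log2)/T$.
\end{theorem}

\begin{proof}
We argue as in section 5 of \cite{BB}. All the variables $X_n,Y_n,d_n$ range in compact
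intervals. By a diagonal limit every bi-infinite sequence of choices is realized, and the
corresponding orbits form a compact invariant set. The choices depend continuously on the
orbit, because the sections are disjoint and, in theorem \ref{th:one}, $E_n\ne0$ at the
common end of the two ranges. This defines the factor map. For each $k$ it provides $2^k$
orbits which are separated by a fixed distance within a time $kT+O(1)$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of lemma \ref{l:nf}]
We follow the deformation method of \cite{BLW}. With the momentum
$\dot q-(0,\int_0^{q_1}\psi(t,q_2)\,dt)$ the system is Hamiltonian, and the linear change of
the statement diagonalizes its quadratic part $H_2$. Fix a large integer $D$. Finitely many
steps of Birkhoff normalization give $H=H_2+R+P$, where $P=O(|(x,y)|^{2D+1})$. The local
invariant manifolds are graphs of gradients of functions vanishing to the same order. Two
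canonical shears straighten them, after which $P$ vanishes on $\{x=0\}$ and on $\{y=0\}$, as
$R$ does. These operations depend regularly on $S$, because the exponents are fixed.

Let $\omega$ be a cut-off function, equal to $1$ near $0$ and with small support. Let
$\varphi_\alpha^t$ be the flow of $H_\alpha=H_2+\omega(R+\alpha P)$, $0\le\alpha\le1$. It contracts
$|y|$ in the future and $|x|$ in the past at least like $e^{-|t|/2}$. Its derivatives of order
$k$, also with respect to parameters, are $O(e^{C_k|t|})$ on compact sets, with $C_k$
independent of $D$. By Taylor's formula $\omega P=P_1+P_2$, where $P_1$ and $P_2$ have compact
support and vanish to order $D$ on $\{y=0\}$ and on $\{x=0\}$ respectively. Hence
$$\Phi_\alpha=\int_0^\infty P_1\circ\varphi_\alpha^t\,dt-\int_{-\infty}^0P_2\circ\varphi_\alpha^t\,dt$$
converges with any prescribed number of derivatives if $D$ is large. It is $O(|(x,y)|^3)$,
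and its derivative along $\varphi_\alpha^t$ is $-\omega P$. The isotopy $\Psi_\alpha$ with
Hamiltonian $-\Phi_\alpha$ therefore satisfies $\partial_\alpha(H_\alpha\circ\Psi_\alpha)=0$ near $0$,
and $\Psi_1$ removes $P$.

If $S_0$ is a product, first treat each oscillator separately, with a high order of
smoothness. Then run the construction in the resulting coordinates, keeping all the terms
of the Hamiltonian of $S_0$ in $H_2+R$. For $S=S_0$ each step is the identity.
\end{proof}

\begin{proof}[Proof of lemma \ref{l:bvp}]
The Hessian of $R$ is small in the chart. So the integral equations of the problem, with $x$
integrated from $d$ and $y$ from $0$, have at most one solution there.

Put $x_j=\xi_je^{-\lambda_j(d-t)}$ and $y_j=\eta_je^{-\lambda_jt}$. A resonant monomial
$x^\alpha y^\beta$ becomes $z^{\nu\alpha_1+\alpha_2}\xi^\alpha\eta^\beta$. If a monomial of $R$ contains
$x_1$ or $y_1$, and is neither $x_1y_2^\nu$ nor $y_1x_2^\nu$, then $\nu\alpha_1+\alpha_2\ge\nu+1$.
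Thus
$$H=z^\nu\big(\nu\xi_1\eta_1+k_1\xi_1\eta_2^\nu+k_2\eta_1\xi_2^\nu\big)+z\xi_2\eta_2
+B(z\xi_2\eta_2)+z^{\nu+1}Q .$$
Here $B$ is a polynomial with $B(0)=B'(0)=0$, and $Q$ is a polynomial in $\xi,\eta$ whose
coefficients are constants times nonnegative powers of $z$. The equations become
\begin{align*}
\dot\xi_1&=k_2\xi_2^\nu+z\,\partial_{\eta_1}Q,&
\dot\xi_2&=B'\xi_2+\nu k_1z^{\nu-1}\xi_1\eta_2^{\nu-1}+z^\nu\partial_{\eta_2}Q,\\
\dot\eta_1&=-k_1\eta_2^\nu-z\,\partial_{\xi_1}Q,&
\dot\eta_2&=-B'\eta_2-\nu k_2z^{\nu-1}\eta_1\xi_2^{\nu-1}-z^\nu\partial_{\xi_2}Q,
\end{align*}
with $\xi(d)=\sg(1,X)$ and $\eta(0)=\tau(1,Y)$. Consider the functions with
$|\xi_2-\sg X|,|\eta_2-\tau Y|\le1$ and $|\xi_1|,|\eta_1|\le Cd$, and give the weight $d^{-2}$ to
$\xi_1,\eta_1$ in the sup norm. For large $d$ the integral equations map this set into itself
with Lipschitz constant $O(1/d)$. The fixed point satisfies
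$$\xi_2=\sg X+O_*,\qquad\xi_1=\sg-k_2(\sg X)^\nu(d-t)+O_*,$$
$$\eta_2=\tau Y+O_*,\qquad\eta_1=\tau-k_1(\tau Y)^\nu t+O_* .$$
The bounds on the derivatives follow by rescaling $[0,d]$ to $[0,1]$ and differentiating the
fixed point equation, which costs only powers of $d$. Up to $O_*$, $x(t)$ and $y(t)$ are the
orbits of the boundary data in the two invariant planes, so the solution stays in the chart.

Insert these expressions in the equation of $\eta_2$, which is linear with the coefficient
$B'=O_*$. Variation of constants gives
$$\eta_2(d)=\tau Y(1+O_*)+z^{\nu-1}\big(O_*-\nu k_2\tau d\,(\sg X)^{\nu-1}\big).$$
The term containing $k_1k_2$ has been absorbed in $YO_*$, as it occurs only for $\nu\ge2$. This
is the formula for $u=\sg z\eta_2(d)$, and the one for $v$ is symmetric. Evaluating $H$ at $t=d$
gives (\ref{E}).
\end{proof}

\end{document}
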